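\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\hd}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Asymptotic simplification and propagation of chaos for all times\\ without confinement, symmetry or smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Brownian particles in $\R^n$ in mean-field interaction through a force $K$ that decays at infinity. There is no confinement, and $K$ need not be small, smooth, odd or a gradient. For $n\ge3$, under a scale-invariant integrability condition, we prove that the law of $k$ entire trajectories, on the time interval $[0,\infty)$, is within relative entropy $Ck^2/N^2$ of its mean-field limit. The rate is optimal, the condition is sharp on the logarithmic scale, and the result extends to kinetic Langevin dynamics. In the plane the statement for trajectories is false, but the time marginals still converge at rate $1/N$, uniformly in time. On the line we obtain a uniform algebraic rate for even potentials. We also show that solutions of the aggregation-diffusion equation approach the heat kernel for every $K\in L^n\cap L^\infty$, $n\ge2$, so that asymptotic simplification does not require a free energy.
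\end{abstract}

\textbf{Keywords:} aggregation-diffusion, propagation of chaos, intermediate asymptotics

\textbf{MSC (2020):} 35B40, 35Q84, 60K35, 82C22

\section{Introduction}
We study the large time behaviour of the aggregation-diffusion equation
\begin{equation}\label{P}\tag{P}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\,K*\rho)\qquad\text{in }\R^n,
\end{equation}
together with that of the particle system which it is meant to describe,
\begin{equation}\label{PN}\tag{P$_N$}
\diff X^i_t=\frac1{N-1}\sum_{j\ne i}K(X^i_t-X^j_t)\diff t+\sqrt2\diff B^i_t,\qquad i=1,\dots,N.
\end{equation}
Here $K:\R^n\to\R^n$ is Borel, $N\ge2$, and the $B^i$ are independent Brownian motions. The initial positions are independent, and their common law $\rho_0$ is an arbitrary probability measure. Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. When $K=-\nabla W$, with $W$ even and bounded and with decaying derivatives, Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} proved the asymptotic simplification
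\begin{equation}\label{simp}
\|\rho_t-G_t\|_{L^1}\to0\qquad\text{as }t\to\infty,
\end{equation}
however strong the interaction may be. Their proof rests on the free energy. This leaves two basic questions. Is \eqref{simp} caused by the variational structure, or only by the decay of the force? And does it describe the particles, that is, does \eqref{P} remain a good approximation of \eqref{PN} for all times? We answer both.

For small data, \eqref{simp} goes back to \cite{CCS}. Karch and Soga \cite{KSo} recently obtained it for large data with no assumption on $\Delta W$, for even bounded potentials with $\nabla W\in L^n$ and $(1+|x|)|\nabla W|$ bounded. Without symmetry they allow a repulsive force plus a perturbation that is small in $L^n$. On the line some cancellation is necessary, since small solutions approach a Burgers profile when $\int K\ne0$ \cite{KSu}.

The second question is one of propagation of chaos. On a bounded time interval, the relative entropy of $k$ particles with respect to their limit is $O(k/N)$ for regular or bounded forces \cite{BZ,JW}, and also for kinetic systems with forces of Kato type \cite{HZZ}. Lacker \cite{La} showed that the true order for bounded or Lipschitz forces is $k^2/N^2$. Estimates that are uniform in time usually require a confinement or a torus, together with convexity, weak interaction or a stability hypothesis \cite{DEGZ,LL,DT}. Some assumption is needed: for periodic potentials with a phase transition, the mean-field and diffusive limits do not commute \cite{DGP}. Without confinement, Rosenzweig and Serfaty \cite{RS1,RS2} treat repulsive or conservative Riesz interactions, and Cazacu, Richard and Toma\v sevi\'c \cite{CRT} obtain uniform rates for singular integrable kernels under a smallness condition. We know of no result for a general decaying force of arbitrary strength. The difficulty is that a strong attraction gathers the particles in a long-lived cluster, so that no contraction is available.

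Let $P^{N,k}$ be the law of the trajectories $(X^1,\dots,X^k)$ on the \emph{whole half-line} $[0,\infty)$, and let $\rho_t^{N,k}$ be its marginal at time $t$. Let $P$ be the law of the McKean--Vlasov process
\[
\diff Y_t=K*\rho_t(Y_t)\diff t+\sqrt2\diff B_t,\qquad \rho_t=\mathrm{Law}(Y_t),
\]
whose marginals solve \eqref{P}. We denote by $R$ the same law for $K=0$, and by $H(\cdot\,|\,\cdot)$ the relative entropy. Our only hypothesis is
\begin{equation}\label{Lambda}
\Lambda:=\int_0^\infty\big\|G_t*|K|^2\big\|_{L^\infty}\diff t<\infty .
\end{equation}
This quantity is invariant under the parabolic scaling. If $n\ge3$ and $|K(x)|\le\varphi(|x|)$ with $\varphi$ non-increasing, then $\Lambda\le\frac1{n-2}\int_0^\infty \varphi(r)^2r\diff r$. By rearrangement, \eqref{Lambda} holds on the Lorentz space $L^{n,2}$, and hence on $L^p\cap L^q$ for $p<n<q$. This covers all the potentials of \cite[Theorems 1.2 and 1.3]{CGYZ} in these dimensions. Our main result is the following.

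\begin{theorem}\label{thm:main}
Let $n\ge3$ and assume \eqref{Lambda}. There is a constant $C$, depending only on $\Lambda$, such that for every $\rho_0$ and all $1\le k\le N$,
\begin{equation}\label{main}
H(P^{N,k}\,|\,P^{\otimes k})\le C\,\frac{k^2}{N^2}.
\end{equation}
Moreover,
\begin{enumerate}
\item $\sup_{t>0}\|\rho^{N,k}_t-\rho_t^{\otimes k}\|_{L^1}\le Ck/N$.
\item The laws $P$ and $R$ are equivalent on $[0,\infty)$, and $H(P|R)+H(R|P)\le C$.
\item \eqref{simp} holds, and $\sup_{N\ge k}\|\rho_t^{N,k}-G_t^{\otimes k}\|_{L^1}\to0$ as $t\to\infty$ for every $k$.
\end{enumerate}
\end{theorem}

Estimate \eqref{main} is stronger than uniform-in-time propagation of chaos, which is item 1. It says that $o(N)$ particles cannot be told apart from independent ones even if they are observed forever.

The proof uses no energy, and it applies as well to the kinetic system
\begin{equation}\label{kin}
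\diff X^i_t=V^i_t\diff t,\qquad \diff V^i_t=-\kappa V^i_t\diff t+\frac1{N-1}\sum_{j\ne i}K(X^i_t-X^j_t)\diff t+\sqrt2\diff B^i_t,
\end{equation}
with friction $\kappa\ge0$, whose limit is the Vlasov--Fokker--Planck equation. Put $\sigma(t)=t$ for \eqref{PN} and $\sigma(t)=\int_0^t(\int_0^se^{-\kappa r}\diff r)^2\diff s$ for \eqref{kin}, and let
\[
\Lambda_T=\int_0^T\big\|G_{\sigma(t)}*|K|^2\big\|_{L^\infty}\diff t .
\]

\begin{theorem}\label{thm:kin}
Let $n\ge1$ and $\Lambda:=\Lambda_\infty<\infty$. Then the conclusions of Theorem \ref{thm:main} hold for \eqref{kin}, for any independent identically distributed initial states. The densities are now taken in phase space, and $G_t$ is replaced by the density of a particle with $K=0$ started from the origin.
\end{theorem}

For $\kappa>0$ and $n\ge3$ this covers $|K(x)|\le C\min(|x|^{-1/3+\ee},|x|^{-1-\ee})$. For $\kappa=0$ the decay $|x|^{-1/3-\ee}$ suffices, in every dimension.

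The first key element replaces the free energy and is presented in Section \ref{sec:wp}. From any configuration, it costs relative entropy at most $\Lambda$ to make one particle move freely forever. This cost may be large, but it does not depend on $N$ or on the configuration. A particle therefore always has a fixed chance of escaping from the others, and the total interaction of a pair has an exponential tail. The second element, in Section \ref{sec:chaos}, is a cavity argument. It shows that the conditional law of one trajectory, given all the others, is within $N^{-1/2}$ of $P$. This controls the error terms in a version of Lacker's hierarchy that reaches $t=\infty$ in finitely many steps.

For the equation alone we reach the critical Lebesgue space, also in the plane. The proof is given in Section \ref{sec:decay}.

\begin{theorem}\label{thm:pde}
Let $n\ge2$ and $K\in L^n\cap L^\infty$. For every probability measure $\rho_0$, the solution of \eqref{P} satisfies \eqref{simp}, and
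\[
\|\rho_t\|_{L^\infty}\le C(n,K)\,t^{-n/2}\qquad\text{for all }t>0 .
\]
\end{theorem}

For $n\le2$ two Brownian particles meet infinitely often, and \eqref{Lambda} fails for every $K\neq0$. We show in Section \ref{sec:conv} that the time marginals of \eqref{PN} remain chaotic nonetheless.

\begin{theorem}\label{thm:low}
Let $\delta>0$. The constants below do not depend on $k$ or $N$.
\begin{enumerate}
\item[(a)] Let $n=2$ and $|K(x)|\le C(1+|x|)^{-1-\delta}$. Then, for every $\rho_0$,
\[
\sup_{t>0}\|\rho^{N,k}_t-\rho_t^{\otimes k}\|_{L^1}\le C\,\frac{k^2}N .
\]
\item[(b)] Let $n=1$ and $K=-W'$, where $W\in C^2$ is even, $W''$ is bounded and $|W(x)|+|xW'(x)|\le C(1+|x|)^{-\delta}$. If $\rho_0$ has finite second moment, the same supremum is at most $CkN^{-\theta}$ for some $\theta>0$.
\end{enumerate}
\end{theorem}

We close with the sharpness of these results, which is proved in Appendix \ref{app}. The order $k^2/N^2$ in \eqref{main} is attained, for $k\ge2$, by every non-degenerate bounded continuous force. For $n\ge3$ a tail $|x|^{-1}(\log|x|)^{-a}$ is allowed by \eqref{Lambda} when $a>1/2$, and \eqref{main} is false for $a=1/2$. In the plane it is false for every non-zero bounded force with compact support. We do not claim that the power of $k$ in (a) or the exponent in (b) is optimal. Coulomb singularities at the origin are not covered.

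\section{Well-posedness and encounter estimates}\label{sec:wp}
We treat \eqref{PN} and \eqref{kin} together. Fix $T<\infty$ and assume only that $\Lambda_T<\infty$. Let $\Omega$ be the space of trajectories of one particle on $[0,T]$. We write $\omega_t$ for the position at time $t$, and $\nu_t$ for its law under a measure $\nu$ on $\Omega$. A particle is \emph{free} if no force acts on it. Given its state at time $s$, the law of its position at time $t>s$ is a translate of $G_{\sigma(t-s)}$.

\paragraph{Hellinger distance.} For probability measures on $\Omega$ let $\hd(\alpha,\alpha')^2=\int(\sqrt{\diff\alpha}-\sqrt{\diff\alpha'})^2$, and let $\hd_t$ be the same distance between the restrictions to $[0,t]$. Recall that $\hd^2\le H$. For $F$ with values in a Hilbert space, the Cauchy--Schwarz inequality gives
\begin{equation}\label{H1}
\|\alpha(F)-\alpha'(F)\|^2\le2\,(\alpha+\alpha')(\|F\|^2)\;\hd(\alpha,\alpha')^2,\qquad\text{where }\alpha(F)=\int F\diff\alpha .
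\end{equation}
If the measures are equivalent and $L=\log(\diff\alpha/\diff\alpha')$, the mean value theorem gives
\begin{equation}\label{H2}
|\diff\alpha-\diff\alpha'|\le|L|(\diff\alpha+\diff\alpha'),\qquad(\sqrt{\diff\alpha}-\sqrt{\diff\alpha'})^2\le L^2(\diff\alpha+\diff\alpha').
\end{equation}

\paragraph{Admissible systems.} We call \emph{admissible} a finite system of particles $\xi^i$, with independent noises, subject to the forces
\[
b^i_t=\sum_{j\ne i}w_{ij}K(\xi^i_t-\xi^j_t)+K*m^i_t(\xi^i_t),\qquad\sum_jw_{ij}+m_t^i(\R^n)\le1,\quad\sum_iw_{ij}\le2 .
\]
Here $w_{ij}\ge0$, and the $m^i_t$ are deterministic non-negative measures, measurable in $t$. A convolution is read as $0$ where it does not converge absolutely. Solutions are weak solutions with $\int_0^T|b^i_t|^2\diff t<\infty$ almost surely.

If $\xi^i$ is free and independent of the others after time $s$, Jensen's inequality gives $\E\int_s^{s+\tau}|b_t^i|^2\diff t\le\Lambda_\tau$, and this tends to $0$ with $\tau$. By Khas'minskii's lemma \cite{Kh}, $\sum_i\int_0^T|b^i_t|^2\diff t$ has all exponential moments under the free law. Girsanov's theorem \cite[Chapter 7]{LS} then gives a solution, unique in law. It is strong Markov, and its law is equivalent to the free law. We may therefore regard stochastic integrals as fixed measurable functions of the trajectories. Two admissible systems with the same initial law, forces $b,\tilde b$ and laws $\mathbb Q,\widetilde{\mathbb Q}$ satisfy
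\begin{equation}\label{girs}
H(\mathbb Q\,|\,\widetilde{\mathbb Q})=\frac14\,\E_{\mathbb Q}\sum_i\int_0^T|b^i_t-\tilde b_t^i|^2\diff t .
\end{equation}

The next lemma is our substitute for a smallness condition. Notice that the entropy is that of the comparison law with respect to the true one.

\begin{lemma}\label{lem:escape}
Let $\mathbb P_{s,z}$ and $\mathbb Q_{s,z}$ be the laws of two admissible systems started at time $s$ from the configuration $z$. Let $\varphi\ge0$ be Borel and $A_s=\int_s^T\varphi(t,\xi_t)\diff t$. Assume that, for all $s$ and $z$,
\[
H(\mathbb Q_{s,z}\,|\,\mathbb P_{s,z})\le h,\qquad \E_{\mathbb Q_{s,z}}A_s\le a .
\]
Then $\|A_0\|_{L^p(\mathbb P_{0,z})}\le C_p\,e^{2h}a$ for all $p\in[1,\infty)$.
\end{lemma}
\begin{proof}
We may assume $a>0$. The event $E=\{A_s<2a\}$ has $\mathbb Q_{s,z}(E)\ge1/2$. The entropy inequality
\[
\mathbb Q_{s,z}(E)\log\frac1{\mathbb P_{s,z}(E)}\le h+\log2
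\]
gives $\mathbb P_{s,z}(E)\ge\frac14e^{-2h}$. The function $t\mapsto\int_0^t\varphi(r,\xi_r)\diff r$ is almost surely finite, and hence continuous. The strong Markov property at the times when it reaches $2a,4a,\dots$ yields $\mathbb P_{0,z}(A_0\ge2am)\le(1-\frac14e^{-2h})^m$ for every integer $m\ge1$.
\end{proof}

To \emph{free} the particle $i$ means to set $m^i=0$ and $w_{ij}=w_{ji}=0$ for all $j$. This partial Girsanov transform was used on bounded time intervals in \cite{JTT}. If $\mathbb Q$ is obtained from $\mathbb P$ in this way, then $\xi^i$ is free and independent of the rest under $\mathbb Q$, and
\begin{equation}\label{cost}
H(\mathbb Q_{s,z}\,|\,\mathbb P_{s,z})\le\frac14\,\E_{\mathbb Q_{s,z}}\int_s^T|b^i_t|^2\diff t+\frac{\Lambda_T}4\sum_jw_{ji}^2\le\Lambda_T .
\end{equation}
We write $\cT[m]$ for the law of a single particle, a \emph{tracer}, with force $K*m_t$ and the prescribed initial law. We also put
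\[
\gamma_\nu(t)=\sup_x\,(|K|^2*\nu_t)(x).
\]

\begin{theorem}[Encounter estimates]\label{thm:enc}
In any admissible system, with any initial law, and for $i\ne j$,
\begin{equation}\label{enc1}
\Big\|\int_0^T|K(\xi^i_t-\xi^j_t)|^2\diff t\Big\|_{L^p}\le C_p\,e^{2\Lambda_T}\Lambda_T .
\end{equation}
For every tracer law $\nu=\cT[m]$ and every interval $I\subset[0,T]$,
\begin{equation}\label{enc2}
\int_I\gamma_\nu(t)\diff t\le C_1e^{2\Lambda_T}\Lambda_{|I|}.
\end{equation}
\end{theorem}
\begin{proof}
For \eqref{enc1}, free the particle $i$ and apply Lemma \ref{lem:escape} with $h=a=\Lambda_T$. For \eqref{enc2}, take $\varphi(t,\omega_t)=\one_I(t)|K(x(t)-\omega_t)|^2$ with $x(\cdot)$ measurable. The integrand of $\Lambda_T$ is non-increasing, so we can take $a=\Lambda_{|I|}$. This bounds $\int_I|K|^2*\nu_t(x(t))\diff t$. For $t>0$ the measure $\nu_t$ has a density, so $|K|^2*\nu_t$ is lower semicontinuous and its supremum can be taken over a fixed countable dense set. We choose $x(t)$ as the best of the first $l$ points and let $l\to\infty$.
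\end{proof}

\begin{corollary}
There is a unique law $P$ on $\Omega$ such that $P=\cT[(P_t)_t]$.
\end{corollary}
\begin{proof}
The laws $\nu\ll R$ satisfying \eqref{enc2} form a set which contains the range of $\cT$. By Fatou's lemma it is complete for $\hd$. On this set, \eqref{girs} and \eqref{H1} give
\[
\hd_t(\cT[\nu],\cT[\nu'])^2\le\frac12\int_0^t(\gamma_\nu+\gamma_{\nu'})(s)\,\hd_s(\nu,\nu')^2\diff s .
\]
By \eqref{enc2}, $\cT$ is a contraction for the distance $\sup_te^{-\lambda t}\hd_t$ when $\lambda$ is large.
\end{proof}

These laws are consistent as $T$ varies, and a relative entropy on $[0,\infty)$ is the supremum of those on $[0,T]$. From now on $\rho_t=P_t$ and $b_t=K*\rho_t$.

\section{Sharp decay of the density}\label{sec:decay}
In this section we prove Theorem \ref{thm:pde}. Since the drift $b$ is bounded, $\rho$ is the mild solution of \eqref{P}, and it is an energy solution in $L^2_{\rm loc}((0,\infty);H^1)$. We use the following rescaled form of Aronson's bound \cite{Ar} on the transition density $p_{s,t}$ of a diffusion with drift $b$:
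\begin{equation}\label{aronson}
\sup_{s\le r\le t}\|b_r\|_{L^\infty}\le A(t-s)^{-1/2}\quad\Longrightarrow\quad p_{s,t}\le C(n,A)(t-s)^{-n/2}.
\end{equation}
In particular $\|\rho_t\|_{L^\infty}\le C\max(1,t^{-n/2})$. No constant below depends on $\rho_0$. The tools come from Nash \cite{Na} and Moser \cite{Mo}.

\begin{proof}[Proof of Theorem \ref{thm:pde}]
\textbf{Step 1. The density becomes small at some time.} Let $L>1$ and $u=\log(1+L\rho)$. Testing the equation with $L-L/(1+L\rho)$ and using the conservation of mass, we find
\[
\frac{\diff}{\diff t}\int u=\int|\nabla u|^2-\int\frac{L\rho}{1+L\rho}\,b\cdot\nabla u,\qquad\text{where}\quad\frac{L\rho}{1+L\rho}\le\min(1,u).
\]
Write $K=K_1+K_2$ with $K_1\in L^2$. If $n=2$ take $K_2=0$. If $n\ge3$ take $\|K_2\|_{L^n}$ so small that Sobolev's inequality gives $\int u|K_2*\rho||\nabla u|\le\frac14\|\nabla u\|_{L^2}^2$. Then
\[
\frac{\diff}{\diff t}\int u\ge\frac12\|\nabla u\|_{L^2}^2-\|K_1\|_{L^2}^2 .
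\]
Since $0\le\int u\le L$, there is $t_L\in[1,1+L]$ at which $\|\nabla u\|_{L^2}^2\le A:=2+2\|K_1\|^2_{L^2}$.

Fix $\eta>0$. If $n\ge3$, Sobolev's inequality gives $|\{\rho_{t_L}>\eta\}|\le C(\log(1+L\eta))^{-2n/(n-2)}$. If $n=2$, the function $v=(u-\log2)_+$ vanishes outside a set of measure at most $L$. The Moser--Trudinger inequality $\int_{\{v>0\}}e^{4\pi v^2/A}\le C|\{v>0\}|$ gives, for $L\eta>2$,
\[
|\{\rho_{t_L}>\eta\}|\le CL\exp\big(-4\pi A^{-1}\log^2(L\eta/2)\big).
\]
In both cases this measure tends to $0$ as $L\to\infty$. Since $\|\rho_{t_L}\|_{L^2}^2\le\eta+C|\{\rho_{t_L}>\eta\}|$, we get $\|\rho_{t_L}\|_{L^2}\to0$, uniformly in $\rho_0$.

\smallskip\noindent\textbf{Step 2. A small density decays.} Write $K=K'+K''$, where $K'$ is bounded with compact support and $\|K''\|_{L^n}\le\ee$. Nash's inequality reads $\|\rho\|_{L^2}^{1+2/n}\le C\|\nabla\rho\|_{L^2}$, and $\|\rho\|_{L^{n/(n-1)}}\le\|\rho\|_{L^2}^{2/n}$ by interpolation. Hence $\|\rho\,K''*\rho\|_{L^2}\le C\ee\|\nabla\rho\|_{L^2}$. We bound $\|K'*\rho\|_{L^\infty}$ by $C_\ee\|\rho\|_{L^2}$ if $n\ge3$, and by $C_\ee\|\rho\|_{L^4}\le C_\ee\|\rho\|_{L^2}^{1/2}\|\nabla\rho\|_{L^2}^{1/2}$ if $n=2$. With $a=1-2/n$ and $a=1/2$ respectively, Nash's inequality gives
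\[
\|\rho b\|_{L^2}\le\big(C\ee+C_\ee\|\rho\|_{L^2}^a\big)\|\nabla\rho\|_{L^2}.
\]
So there is $\eta_0>0$ such that, whenever $\|\rho\|_{L^2}\le\eta_0$,
\[
\frac{\diff}{\diff t}\|\rho\|_{L^2}^2\le-\|\nabla\rho\|_{L^2}^2\le-c\|\rho\|_{L^2}^{2+4/n}.
\]
By Step 1 this regime is reached within a bounded time, and then it persists. Thus $\|\rho_t\|_{L^2}\le Ct^{-n/4}$ and $\|b_t\|_{L^\infty}\le\|K\|_{L^n}\|\rho_t\|_{L^2}^{2/n}\le Ct^{-1/2}$. Now \eqref{aronson} on $[t/2,t]$ gives $\|\rho_t\|_{L^\infty}\le Ct^{-n/2}$.

\smallskip\noindent\textbf{Step 3. Convergence.} The same splitting gives $\|b_t\|_{L^\infty}\le C\ee t^{-1/2}+C_\ee t^{-n/2}$, so $\sqrt t\,\|b_t\|_{L^\infty}\to0$. By Duhamel's formula and dominated convergence,
\begin{equation}\label{duh}
\|\rho_t-G_t*\rho_0\|_{L^1}\le C\int_0^t(t-s)^{-1/2}\|b_s\|_{L^\infty}\diff s\to0 .
\end{equation}
Finally, $\|G_t*\rho_0-G_t\|_{L^1}\to0$ for every probability measure $\rho_0$.
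\end{proof}

\section{Propagation of chaos for the trajectories}\label{sec:chaos}
We return to the setting of Section \ref{sec:wp} and prove a general estimate in which the dependence on $T$ is explicit. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the Hilbert space $\mathcal H=L^2(0,T;\R^n)$, and let $\|\cdot\|_p$ be the $L^p$ norm of a random variable. The force exerted by a trajectory $\omega$ on a trajectory $y$ is
\[
F_y(\omega)=\big(K(y_t-\omega_t)\big)_{0\le t\le T}.
\]
A partition $0=t_0<\dots<t_J=T$ is \emph{fine} if
\begin{equation}\label{fine}
P\big(\langle F_y,u\rangle^2\big)\le\tfrac1{16}\|u\|^2\qquad\text{for all $y\in\Omega$ and all $u\in\mathcal H$ supported in some }[t_{i-1},t_i].
\end{equation}
We introduce three random probability measures on $\Omega$,
\[
\mu^i=\frac1{N-1}\sum_{j\ne i}\delta_{X^j},\qquad\nu^i=\cT[\mu^i],\qquad\pi^i=\mathrm{Law}(X^i\,|\,X^{-i}),
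\]
where $X^{-i}=(X^j)_{j\ne i}$. We add to the system three tracers, with independent noises and initial states. The first, $\widetilde X$, is driven by $K*\mu^1_t$, so its law given everything else is $\nu^1$. The other two, $Y$ and $Y'$, are driven by $b_t$, so they have law $P$ and are independent of each other and of the rest. The enlarged system is admissible. By \eqref{enc1} the numbers
\[
M_p=1+\max\big\{\|F_\xi(\xi')\|_p:\ \xi,\xi'\text{ distinct among }X^1,\dots,X^N,\widetilde X,Y,Y'\big\}
\]
are finite. Let $H_k(t)$ be the entropy of $P^{N,k}$ relative to $P^{\otimes k}$ on the time interval $[0,t]$.

\begin{theorem}\label{thm:chaos}
There is an absolute constant $q$ such that, if $[0,T]$ has a fine partition into $J$ intervals, then
\[
H_k(T)\le(2^JM_q)^q\,\frac{k^2}{N^2}\qquad\text{for all }1\le k\le N .
\]
\end{theorem}

We write $\zeta=\cO(a)$ if for every $p<\infty$ there is $q$, depending only on $p$, such that $\|\zeta\|_p\le(2^JM_q)^qa$. This notation absorbs absolute constants and is preserved by conditional expectations and averages. By H\"older's inequality, $\cO(a)\cO(a')=\cO(aa')$.

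Fine partitions are used as follows. Let $\alpha$ be a probability measure, and let $g_t=\diff\alpha/\diff P$ be the density of its restriction to $[0,t]$. Since $g_t-1=2(\sqrt{g_t}-1)+(\sqrt{g_t}-1)^2$, testing against $u$ and using \eqref{fine} gives, for $t\in[t_{i-1},t_i]$,
\begin{equation}\label{split}
\big\|\one_{[t_{i-1},t]}(\alpha-P)(F_y)\big\|\le\frac12\hd_t(\alpha,P)+r_t(\alpha,y),\qquad r_t(\alpha,y):=\int\|\one_{[0,t]}F_y\|(\sqrt{g_t}-1)^2\diff P .
\end{equation}

\subsection{The conditional law of one trajectory}
Removing one particle is the idea of the cavity method \cite{Ta}. The moment computation in Step 2 below follows Chatterjee's approach to concentration \cite{Ch}.

\begin{lemma}\label{lem:cav}
For $y\in\{X^1,Y\}$,
\[
(\mu^1-P)(F_y)=\cO(N^{-1/2}),\qquad\log\frac{\diff\pi^1}{\diff P}(y)=\cO(N^{-1/2}).
\]
\end{lemma}
\begin{proof}
\textbf{Step 1. Comparison of $\pi^1$ and $\nu^1$.} The density of $P^{N,N}$ with respect to $R^{\otimes N}$ is $\prod_j\frac{\diff\nu^j}{\diff R}(X^j)$. Regard it as a function of the first trajectory $\omega$. Then $\diff\pi^1/\diff\nu^1=e^{\ell-c}$, where $c$ depends only on $X^{-1}$, and $e^{\ell(\omega)}$ is the product of the factors $j\ge2$ divided by the same product with the force of particle 1 omitted. Put $u_j(\omega)=F_{X^j}(\omega)/(\sqrt2(N-1))$. Writing the Girsanov exponentials in terms of the driving noises, we get, for $\omega\in\{X^1,\widetilde X,Y\}$,
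\[
\ell(\omega)=\sum_{j\ge2}\Big(\int_0^Tu_j(\omega)\cdot\diff B^j+\langle u_j(\omega),u_j(X^1)\rangle-\frac12\|u_j(\omega)\|^2\Big).
\]
Since $\sum_j\|u_j(\omega)\|^2=\cO(N^{-1})$, the Burkholder--Davis--Gundy inequality gives $\ell(\omega)=\cO(N^{-1/2})$. Both $H(\nu^1|\pi^1)$ and $H(\pi^1|\nu^1)$ are non-negative, so
\[
\E[\ell(\widetilde X)\,|\,X^{-1}]\le c\le\E[\ell(X^1)\,|\,X^{-1}].
\]
Therefore
\begin{equation}\label{cav1}
\log\frac{\diff\pi^1}{\diff\nu^1}(\omega)=\cO(N^{-1/2})\qquad\text{for }\omega\in\{X^1,\widetilde X,Y\}.
\end{equation}
By \eqref{H2}, $(\pi^1-\nu^1)(F_y)=\cO(N^{-1/2})$ for $y\in\{X^2,Y\}$.

\smallskip\noindent\textbf{Step 2. Comparison of $\mu^1$ and $\nu^1$.} Fix $y\in\{X^1,Y\}$, write $F=F_y$, and let $j\ge2$. By exchangeability, Step 1 gives $(\pi^j-\nu^j)(F)=\cO(N^{-1/2})$, and we also have $(\nu^1+\nu^j)(\|F\|^2)=\cO(1)$. By \eqref{girs},
\[
H(\nu^1|\nu^j)=\frac{1}{4(N-1)^2}\,\E\big[\|F_{\widetilde X}(X^j)-F_{\widetilde X}(X^1)\|^2\,\big|\,X\big]=\cO(N^{-2}).
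\]
With \eqref{H1} we obtain
\begin{equation}\label{cav2}
(\nu^j-\nu^1)(F)=\cO(N^{-1}),\qquad(\pi^j-\nu^1)(F)=\cO(N^{-1/2}).
\end{equation}
Let
\[
S=\sum_{i\ge2}\big(F(X^i)-\nu^1(F)\big),\qquad S^j=\sum_{i\ge2,\,i\ne j}\big(F(X^i)-\nu^j(F)\big).
\]
Then $S-S^j=\cO(1)$ by \eqref{cav2}. The variable $S^j$ is a function of $(X^{-j},Y)$, and $F(X^j)-\pi^j(F)$ is centred given $(X^{-j},Y)$. For $p\ge2$ and $\Theta(v)=\|v\|^{p-2}v$ it follows that
\[
\E\|S\|^p=\sum_{j\ge2}\E\big\langle F(X^j)-\pi^j(F),\Theta(S)-\Theta(S^j)\big\rangle+\sum_{j\ge2}\E\big\langle(\pi^j-\nu^1)(F),\Theta(S)\big\rangle .
\]
We have $\|\Theta(S)-\Theta(S^j)\|\le C_p\|S-S^j\|(\|S\|+\|S-S^j\|)^{p-2}$. H\"older's inequality gives, with $A$ of the form $(2^JM_q)^q$,
\[
\|S\|_p^p\le AN\big(1+\|S\|_p^{p-2}\big)+A\sqrt N\,\|S\|_p^{p-1}.
\]
Hence $\|S\|_p\le3A\sqrt N$, that is,
\begin{equation}\label{lln}
(\mu^1-\nu^1)(F_y)=\cO(N^{-1/2})\qquad\text{for }y\in\{X^1,Y\}.
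\end{equation}

\smallskip\noindent\textbf{Step 3. Comparison of $\nu^1$ and $P$.} Define non-negative functions of $X$ by
\begin{gather*}
e(t)^2=\int\|\one_{[0,t]}(\mu^1-P)(F_y)\|^2P(\diff y),\\
Z^2=\int\|(\mu^1-\nu^1)(F_y)\|^2P(\diff y),\qquad D^4=\int(\nu^1+P)(\|F_y\|^4)\,P(\diff y).
\end{gather*}
Then $Z=\cO(N^{-1/2})$ by \eqref{lln}, and $D=\cO(1)$. Formula \eqref{girs} for $H(P|\nu^1)$ gives $\hd_t(\nu^1,P)\le e(t)/2$. By H\"older's inequality, $r_t(\nu^1,y)\le(\nu^1+P)(\|F_y\|^4)^{1/4}\,\hd_t(\nu^1,P)^{3/2}$. Thus \eqref{split} yields
\[
e(t)\le e(t_{i-1})+Z+\tfrac14e(t)+De(t)^{3/2}\qquad\text{for }t\in[t_{i-1},t_i].
\]
As long as $D^2e(t)\le1/16$, this implies $e(t)\le2e(t_{i-1})+2Z$, and by induction $e(t)\le2^{J+1}Z$. The function $e$ is continuous and non-decreasing, and $e(0)=0$. So if $2^{J+1}D^2Z<1/16$, then $e(T)\le2^{J+1}Z$. Otherwise $\hd(\nu^1,P)\le2\le2^{J+6}D^2Z$. In all cases
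\[
\hd(\nu^1,P)\le2^{J+6}(1+D^2)Z=\cO(N^{-1/2}).
\]
Together with \eqref{H1} and \eqref{lln}, this proves the first assertion.

Finally, let $v=(\mu^1-P)(F_y)$ and let $B$ be the noise driving $y$. Girsanov's formula reads
\[
\log\frac{\diff\nu^1}{\diff P}(y)=\frac1{\sqrt2}\int_0^Tv\cdot\diff B\pm\frac14\|v\|^2,
\]
with the plus sign for $y=X^1$ and the minus sign for $y=Y$. This is $\cO(N^{-1/2})$, and adding \eqref{cav1} proves the second assertion.
\end{proof}

\subsection{Bounds of the relative entropy}
Let $\cF^k_t$ be generated by the first $k$ trajectories up to time $t$. Put
\[
\phi_j=F_{X^1}(X^j)-P(F_{X^1}),\qquad\beta=\frac1{N-1}\sum_{j\ge2}\phi_j=(\mu^1-P)(F_{X^1}),\qquad\widehat\beta_t=\E[\beta_t\,|\,\cF_t^k].
\]
By the innovation theorem \cite[Chapter 7]{LS}, the force on $X^1$ in the filtration $\cF^k$ is $b_t(X^1_t)+\widehat\beta_t$. As in \cite{La}, Girsanov's theorem and exchangeability give
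\begin{equation}\label{Hk}
H_k(t)=\frac k4\int_0^t\E|\widehat\beta_s|^2\diff s ,
\end{equation}
and for $k<N$ and $s\le t$ we have
\begin{equation}\label{beta}
\E[\beta_s\,|\,\cF^k_t]=\frac1{N-1}\sum_{j=2}^k\phi_j(s)+\frac{N-k}{N-1}(\alpha-P)(F_{X^1})(s).
\end{equation}
Here $\alpha$ is the conditional law of $X^{k+1}$ on $[0,t]$ given $\cF^k_t$. By the chain rule for the entropy,
\begin{equation}\label{chain}
\E\,\hd_t(\alpha,P)^2\le\E H(\alpha\,|\,P|_{[0,t]})=H_{k+1}(t)-H_k(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Let $A$ denote constants of the form $(2^JM_q)^q$ with $q$ absolute. By Lemma \ref{lem:cav}, $\E\|\beta\|^2\le A/N$, and so $H_N(T)\le A$. By exchangeability $\E\langle\phi_2,\phi_3\rangle\le\E\|\beta\|^2$ when $N\ge3$, whence
\[
\E\Big\|\sum_{j=2}^k\phi_j\Big\|^2\le k\,\E\|\phi_2\|^2+k^2\,\E\|\beta\|^2\le Ak .
\]
Next, \eqref{H2} and Lemma \ref{lem:cav} give $r_T(\pi^1,X^2)=\cO(N^{-1})$. The density of $\alpha$ is obtained from $\diff\pi^{k+1}/\diff P$ by two conditional expectations: one restricts the measure to $[0,t]$, and the other is taken given $\cF^k_t$. The weight $\|\one_{[0,t]}F_{X^1}\|$ is measurable for both, and $g\mapsto(\sqrt g-1)^2$ is convex. Therefore
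\[
r_t(\alpha,X^1)\le\E\big[r_T(\pi^{k+1},X^1)\,\big|\,\cF^k_t\big]=\cO(N^{-1}).
\]
On $[t_{i-1},t_i]$ we may replace $\cF^k_s$ by $\cF^k_{t_i}$ in \eqref{Hk}, since this only increases the integral. Using \eqref{beta}, \eqref{split} and \eqref{chain}, we obtain for $k<N$
\begin{equation}\label{hier}
H_k(t_i)-H_k(t_{i-1})\le\frac k4\big(H_{k+1}(t_i)-H_k(t_i)\big)+A\frac{k^2}{N^2}.
\end{equation}
Let $a_i=\max_{k\le N}N^2H_k(t_i)/(k(k+1))$, so that $a_0=0$. If the maximum is attained at $k=N$, then $a_i\le A$. If it is attained at some $k<N$, then $H_{k+1}(t_i)-H_k(t_i)\le2(k+1)a_i/N^2$, and \eqref{hier} gives $a_i\le a_{i-1}+a_i/2+A$. In both cases $a_i\le2a_{i-1}+2A$. Hence $a_J\le2^{J+1}A$.
\end{proof}

\section{Convergence to the Gaussian and uniformity in time}\label{sec:conv}
\subsection{The transient case}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:kin}]
By Theorem \ref{thm:enc}, both $M_q$ and $\int_0^T\gamma_P$ are bounded in terms of $\Lambda$, uniformly in $T$. Since $P(\|\one_IF_y\|^2)\le\int_I\gamma_P$, any partition with $\int_{t_{i-1}}^{t_i}\gamma_P\le1/16$ is fine. So $J$ is also bounded in terms of $\Lambda$. We apply Theorem \ref{thm:chaos} and let $T\to\infty$ to get \eqref{main}. Item 1 is then Pinsker's inequality. Item 2 follows from \eqref{girs}, which gives $H(R|P)\le\Lambda/4$ and $H(P|R)\le\frac14\int_0^\infty\gamma_P$.

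For item 3, note first that the free motion forgets its initial state in $L^1$. Indeed, two initial states lead to Gaussians with the same covariance $\Sigma_t$, whose means differ by a vector $v_t$ with $\Sigma_t^{-1/2}v_t\to0$. This is clear for \eqref{PN}. For \eqref{kin}, the standard deviations of position and velocity have orders $(t^{1/2},1)$ if $\kappa>0$ and $(t^{3/2},t^{1/2})$ if $\kappa=0$. Their correlation stays away from $\pm1$, and $v_t$ has orders $(1,e^{-\kappa t})$ and $(t,1)$ respectively.

Now switch off the force after time $s$. The entropy of $P$ relative to the modified law is at most $\frac14\int_s^\infty\gamma_P$, which tends to $0$ as $s\to\infty$. Letting $t\to\infty$ and then $s\to\infty$ proves \eqref{simp}. For fixed $N$ the same argument applies to the particle system, because $\E\int_0^\infty|K(X^1_t-X^2_t)|^2\diff t<\infty$. For $N\ge N_0$, item 1 gives
\[
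\|\rho_t^{N,k}-G_t^{\otimes k}\|_{L^1}\le Ck/N_0+k\|\rho_t-G_t\|_{L^1}.
\]
As $N_0$ is arbitrary, the convergence is uniform in $N$.
\end{proof}

\subsection{The plane}
In the plane, the bound \eqref{cost} grows like a possibly large multiple of $\log T$. We make this multiple small by showing that the other particles disperse from any configuration.

\begin{proof}[Proof of Theorem \ref{thm:low}(a)]
We may assume that $\delta<1$, that $K(0)=0$, that $k<N$ and that $N$ is large. Let $\psi(x)=(1+|x|)^{-1-\delta}$. Every probability density $g$ satisfies $\|\psi*g\|_{L^\infty}\le C\|g\|_{L^\infty}^{(1+\delta)/2}$. With Theorem \ref{thm:pde} and $K\in L^2$, this gives
\begin{equation}\label{plane}
\|b_t\|_{L^\infty}\le C(1+t)^{-(1+\delta)/2},\qquad\gamma_P(t)\le C/t,\qquad\Lambda_T\le C\log T\quad(T\ge2).
\end{equation}

\noindent\textbf{Step 1. Dispersal from any configuration.} Consider $N'=N-1$ particles with weights $1/N'$, started from arbitrary points, and let $\mu_t$ be their empirical measure. We claim that for every $\ee>0$ there are $T_\ee$ and $N_\ee$ such that
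\begin{equation}\label{dilute}
\E\|K*\mu_t\|_{L^2}^2\le\ee\qquad\text{for all }t\ge T_\ee,\ N\ge N_\ee .
\end{equation}
We use the entropy argument of \cite{JW}. Let $\bar\rho$ solve \eqref{P} with datum $\mu_0$. Let $\mathbb Q$ be the law of independent tracers driven by $K*\bar\rho_t$ from the same points, so that the average of their laws is $\bar\rho_t$. For bounded $\Psi$, Hoeffding's inequality, applied conditionally on $X_t^i$, gives $c>0$ with $\E_{\mathbb Q}\exp(cN|\Psi*(\mu_t-\bar\rho_t)(X^i_t)|^2)\le2$. If $\bar H(t)$ is the entropy of the particles relative to $\mathbb Q$ on $[0,t]$, it follows that
\[
\E|\Psi*(\mu_t-\bar\rho_t)(X^i_t)|^2\le C(1+\bar H(t))/N .
\]
The choice $\Psi=K$ and \eqref{girs} give $\bar H'\le C(1+\bar H)$. The choice $\Psi(x)=\int K(z)\cdot K(z+x)\diff z$ then gives
\[
\E\|K*\mu_t\|_{L^2}^2=\E\int\Psi*\mu_t\diff\mu_t\le\|\Psi*\bar\rho_t\|_{L^\infty}+Ce^{Ct}N^{-1/2}.
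\]
This $\Psi$ vanishes at infinity, so by Theorem \ref{thm:pde} the first term tends to $0$ uniformly in $\mu_0$. This proves \eqref{dilute} at a suitable time $T_\ee$, and the Markov property extends it to all later times.

\smallskip\noindent\textbf{Step 2. Slow growth of the entropy.} Let $T\ge2$ and free a particle $X^i$ in the enlarged system, from time $s$. The other $X^j$ then form the system of Step 1. Hence $\E|b^i_t|^2\le\ee/(t-s)$ for $t-s\ge T_\ee$. Moreover $\sum_jw_{ji}^2\le4/N$. After enlarging $N_\ee$, the first inequality in \eqref{cost} bounds the cost by
\begin{equation}\label{cost2}
h=C_\ee+\ee\log T .
\end{equation}
Freeing $Y$ or $Y'$ has bounded cost, by \eqref{plane}. Every pair in the definition of $M_q$ contains a particle other than $\widetilde X$. So Lemma \ref{lem:escape} gives $M_q\le C_{q,\ee}T^{2\ee}$.

If $u$ is supported in $[S,2S]$ with $S\ge1$, the Markov property, \eqref{aronson} and Young's inequality give
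\begin{equation}\label{weak}
P\big(\langle F_y,u\rangle^2\big)\le C\iint\frac{|u_s||u_t|}{S^{(1+\delta)/2}|t-s|^{(1+\delta)/2}}\diff s\diff t\le CS^{-\delta}\|u\|^2 .
\end{equation}
Summing over dyadic blocks, we see that \eqref{fine} holds on the single interval $[S_0,T]$ for a large fixed $S_0$. It also holds on any interval of length at most $(4\|K\|_{L^\infty})^{-2}$. Thus $J$ is bounded. Consequently $\zeta=\cO(a)$ implies $\|\zeta\|_p\le C_{p,\ee}T^\ee a$ for every $\ee>0$ and $N\ge N_{p,\ee}$. In particular, by Theorem \ref{thm:chaos},
\begin{equation}\label{slow}
H_j(t)\le C(1+t)^{\delta}j^2/N^2\qquad\text{for all }t\ge0,\ j\le N .
\end{equation}

\noindent\textbf{Step 3. Very large times.} Let $m(t)=\E\psi(X^1_t-X^2_t)$ and $\eta=\delta/4$. We apply Lemma \ref{lem:escape} on an interval of length $L\ge2$, with $a=CL^{(1-\delta)/2}$ and with $\ee=\delta/8$ in \eqref{cost2}. This gives
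\begin{equation}\label{occ}
\int_s^{s+L}m(t)\diff t\le CL^{1/2-\eta}\qquad\text{for all }s\ge0 .
\end{equation}
So, for large $t$, $X^1_t-X^2_t$ is the sum of a variable with density at most $C/t$ and of a drift term whose mean size is at most $Ct^{1/2-\eta}$. It follows that $|X^1_t-X^2_t|\le t^{(1-\eta)/2}$ has probability at most $Ct^{-\eta/2}$, and hence $m(t)\le Ct^{-\eta/2}$. In Duhamel's formula we use this bound for $t-s\le L$, and \eqref{occ} on dyadic blocks for $t-s\ge L$. For $2\le L\le t/2$ we get
\[
\|\rho^{N,k}_t-(G_t*\rho_0)^{\otimes k}\|_{L^1}\le Ck\int_0^t(t-s)^{-1/2}m(s)\diff s\le Ck\big(L^{-\eta}+L^{1/2}t^{-\eta/2}\big).
\]
Take $L=t^{\eta/2}$ and $\theta=\eta^2/2$. By \eqref{duh} and \eqref{plane} we also have $\|\rho_t-G_t*\rho_0\|_{L^1}\le Ct^{-\delta/2}$. Thus $\|\rho_t^{N,k}-\rho_t^{\otimes k}\|_{L^1}\le Ckt^{-\theta}$, which settles the times $t\ge N^{1/\theta}$.

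\smallskip\noindent\textbf{Step 4. Intermediate times.} The times $t\le2$ are covered by \eqref{slow}. Let $2\le T\le N^{1/\theta}$ and $I=[T/2,T]$. We claim that
\begin{equation}\label{block}
\int_I\E|\widehat\beta_s|^2\diff s\le Ck^2/N^2 .
\end{equation}
For $j\ge2$ let $E_j=\{\frac{\diff\pi^j}{\diff P}(X^j)>2\}$. Its indicator is at most a constant times $|\log\frac{\diff\pi^j}{\diff P}(X^j)|^4=\cO(N^{-2})$. Since $T\le N^{1/\theta}$, Step 2 gives $\E[\|F_{X^1}(X^j)\|^2\one_{E_j}]\le CN^{-2}$. Hence $\E\|\one_IF_{X^1}(X^j)\|^2\le2\int_I\gamma_P+C\le C$, and $\E\|\one_I\phi_j\|^2\le C$.

Next let $\alpha$ be as in \eqref{beta} with $t=T$, and let $g=\diff\alpha/\diff P$. Write $g-1=(\min(g,2)-1)+(g-2)_+$. The first term is at most $3|\sqrt g-1|$ in absolute value, and the second is convex in $g$. By \eqref{weak} and Jensen's inequality,
\[
\|\one_I(\alpha-P)(F_{X^1})\|\le CT^{-\delta/2}\hd(\alpha,P)+\E\big[\|F_{X^1}(X^{k+1})\|\one_{E_{k+1}}\,\big|\,\cF_T^k\big].
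\]
By \eqref{chain} and \eqref{slow}, the second moment of the right-hand side is at most $Ck^2/N^2$. With \eqref{beta} this proves \eqref{block}.

Let $\tilde\rho_s$ be the law of the first $k$ particles when, after time $T/2$, each of them is driven by $b$ alone. Pinsker's inequality, \eqref{Hk}, \eqref{block} and \eqref{slow} give
\[
\|\rho_T^{N,k}-\tilde\rho_T\|_{L^1}\le Ck^{3/2}/N,\qquad\|\tilde\rho_s-\rho_s^{\otimes k}\|_{L^1}\le C(1+s)^{\delta/2}k/N .
\]
By \eqref{block} on dyadic blocks, and \eqref{slow} on $[0,2]$, we have $\int_0^{T/2}\E|\widehat\beta_s|\diff s\le C\sqrt T\,k/N$. Duhamel's formula and \eqref{plane} now yield
\[
\|\tilde\rho_T-\rho_T^{\otimes k}\|_{L^1}\le Ck\int_0^T\frac{\|b_s\|_{L^\infty}\|\tilde\rho_s-\rho_s^{\otimes k}\|_{L^1}+\one_{s\le T/2}\,\E|\widehat\beta_s|}{\sqrt{T-s}}\diff s\le C\frac{k^2}N .\qedhere
\]
\end{proof}

\subsection{The line}
Here we do use the free energy, in the spirit of \cite{CGYZ}, but for the conditional law of one particle.

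\begin{proof}[Proof of Theorem \ref{thm:low}(b)]
\textbf{Step 1. Polynomial growth.} We may assume $\delta<1$. The potential $W$ is even, bounded and Lipschitz, $W'\in L^1$, and $\rho_1$ has finite entropy and second moment. Under these conditions, the rescaled $H^1$ bound of \cite[Theorem 1.1]{CGYZ} gives $\|\rho_t\|_{L^\infty}\le Ct^{-1/2}$. Hence $\|b_t\|_{L^\infty}\le Ct^{-1/2}$. As in \eqref{weak}, for $S\ge1$, $\lambda\le1$ and $u$ supported in $[S,(1+\lambda)S]$,
\[
P\big(\langle F_y,u\rangle^2\big)\le C\iint\frac{|u_s||u_t|}{S^{1/2}|t-s|^{1/2}}\diff s\diff t\le C\sqrt\lambda\,\|u\|^2 .
\]
For $T\ge2$ there is thus a fine partition with $J\le C\log T$. Trivially $M_q\le C\sqrt T$. Theorem \ref{thm:chaos} gives
\begin{equation}\label{poly}
\sup_{0<t\le T}\|\rho_t^{N,k}-\rho_t^{\otimes k}\|_{L^1}\le T^Ck/N .
\end{equation}

\noindent\textbf{Step 2. Convergence to the Gaussian, uniformly in $N$.} Let $f=\rho_t^{N,N}$ and $U=\frac1{N-1}\sum_{i<j}W(x_i-x_j)$. Set $z=X^1_t-X^2_t$ and
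\[
h=\frac1NH(f\,|\,G_t^{\otimes N}),\qquad\Phi=h+\frac12\E W(z),\qquad\mathcal I=\int f\Big|\partial_{x_1}\log\frac{fe^U}{G_t^{\otimes N}}\Big|^2 .
\]
By superadditivity of the entropy, $H(\rho_t^{N,k}|G_t^{\otimes k})\le2kh$. Absorbing the initial positions in the drift on $[0,1]$, Girsanov's theorem gives $h(1)\le C$. Put $w=\partial_{x_1}\log(fe^U)$ and $\mathcal N=\E|X_t^1|^2$. The free energy $\frac1N\int f\log(fe^U)$ has derivative $-\E w^2$, and $\mathcal N'=-2\E[X^1_tw]=2-\E[zW'(z)]$. Since $\Phi$ is the free energy plus $\mathcal N/4t+\frac12\log(4\pi t)$, we get
\[
t\Phi'=-t\mathcal I+\tfrac14\E[zW'(z)] .
\]
Let $g$ be the conditional density of $X^1_t$ given the other positions at time $t$, and let $V=W*\mu^1_t$. By the Holley--Stroock lemma \cite{HS}, the probability measure proportional to $G_te^{-V}$ satisfies a logarithmic Sobolev inequality: relative entropy is at most $e^{2\|W\|_{L^\infty}}t$ times relative Fisher information. With $c=e^{-2\|W\|_{L^\infty}}$ and $m=\E(1+|z|)^{-\delta}$, this gives
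\[
t\mathcal I\ge c\,\E\Big[H(g|G_t)+\int gV+\log\int G_te^{-V}\Big]\ge ch-Cm-Ct^{-\delta/2}.
\]
We used Jensen's inequality for the logarithm, and the bound $\E H(g|G_t)\ge h$, which follows from the chain rule and convexity. For every $\lambda>0$, the entropy inequality for two particles gives $m\le4h/\lambda+C_\lambda t^{-\delta/2}$. Taking $\lambda$ large, we obtain for $t\ge1$
\[
|\Phi-h|\le\tfrac12h+Ct^{-\delta/2},\qquad t\Phi'\le-\tfrac c2h+Ct^{-\delta/2}\le-\tfrac c3\Phi+Ct^{-\delta/2}.
\]
Hence $h\le Ct^{-2\eta}$ for some $\eta>0$, and $\|\rho_t^{N,k}-G_t^{\otimes k}\|_{L^1}\le C\sqrt k\,t^{-\eta}$. Letting $N\to\infty$ with \eqref{poly} shows that $\|\rho_t-G_t\|_{L^1}\le Ct^{-\eta}$. We use these two bounds for $t\ge T$ and \eqref{poly} for $t\le T$, with $T$ a small power of $N$.
\end{proof}

\appendix
\section{Some comments on optimality}\label{app}
Both results concern \eqref{PN}.

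\begin{lemma}
Let $K$ be bounded and continuous, and assume that
\[
v=\iint|K(x-y)-K*\rho_0(x)|^2\rho_0(\diff x)\rho_0(\diff y)>0.
\]
Then there is $c>0$ such that $H_k(1)\ge ck^2/N^2$ for all $2\le k\le N$.
\end{lemma}
\begin{proof}
Suppose that $H_j(t)\le\lambda j^2/N^2$ for all $j$. By \eqref{chain}, convexity and exchangeability, $H_{k+1}-H_k$ is non-decreasing in $k$. So it is at most $H_l/(l-k)$ with $l=\min(2k,N)$. By Pinsker's inequality, the last term of \eqref{beta}, with $s=t$, then has second moment at most $C\lambda k/N^2$. This term is absent for $k=N$. Pinsker's inequality also gives $|\E\,\phi_2(t)\cdot\phi_3(t)|\le C\sqrt\lambda/N$, whence
\[
\E\Big|\sum_{j=2}^k\phi_j(t)\Big|^2=(k-1)\big(\E|\phi_2(t)|^2+O(\sqrt\lambda)\big).
\]
By Theorem \ref{thm:chaos} we can take $\lambda=C$ for $t\le1$. These estimates and \eqref{Hk} then show that we can take $\lambda=Ct$. As $t\to0$ we have $\E|\phi_2(t)|^2\to v$, uniformly in $N$. So for $k\ge2$ and $t$ below a fixed time, the first term of \eqref{beta} dominates and $\E|\widehat\beta_t|^2\ge ck/N^2$. We conclude by \eqref{Hk}.
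\end{proof}

\begin{lemma}
On $[0,\infty)$ we have $H(P^{N,N}|P^{\otimes N})=\infty$ for every $N\ge2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n=2$, and $K$ is bounded, compactly supported and not almost everywhere zero.
\item[(b)] $n\ge3$ and $K(x)=-x|x|^{-2}(\log|x|)^{-1/2}\one_{|x|\ge2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the entropy is finite, so that $\int_0^\infty\E|\beta_t|^2\diff t<\infty$.

(a) By \eqref{plane}, $\int_0^\infty\|b_t\|^2_{L^\infty}\diff t<\infty$. Hence $P^{N,N}\ll P^{\otimes N}\ll R^{\otimes N}$, and $\int_0^\infty|\sum_{j\ge2}K(X^1_t-X_t^j)|^2\diff t$ is finite $P^{N,N}$-almost surely. But this integral is infinite $R^{\otimes N}$-almost surely. Indeed, the diagonal terms diverge by recurrence, while the cross terms have expected size $O((1+t)^{-2})$.

(b) After a large time, the system is close in total variation to $N$ tracers driven by $b$. Since $K\in L^n\cap L^\infty$, we have $\sqrt t\,\|b_t\|_{L^\infty}\to0$. As in \eqref{duh}, it follows that $\|\rho_t^{N,N}-G_t^{\otimes N}\|_{L^1}\to0$. For independent variables $\zeta^j$ with law $G_1$, the sum $\sqrt{t\log t}\,\sum_{j\ge2}K(\sqrt t(\zeta^1-\zeta^j))$ converges almost surely, and its limit is not a function of $\zeta^1$. So subtracting a function of $X^1_t$ cannot make $\sqrt{t\log t}\,\sum_{j\ge2}K(X^1_t-X^j_t)$ small in probability. Thus $\E|\beta_t|^2\ge c/(t\log t)$ for large $t$, which is not integrable.
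\end{proof}

\end{document}
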